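\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\m}{\mathbf m}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exact moving solitons in non-integrable isotropic spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
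We study chains of classical spins with isotropic interaction. Every moving pulse in such a chain is resonant with a spin wave and is therefore expected to radiate. We prove that exact moving solitons nevertheless survive the loss of integrability. First, the non-precessing solitons of the integrable Ishimori chain persist under every small isotropic pair interaction of finite range, except possibly at a discrete set of speeds. Their speeds fill a half-line and their amplitudes range up to an almost complete spin reversal. They are protected by the conservation of total spin. For small amplitudes we also obtain this family far from integrability. Second, every smooth nearest neighbor chain, including the Heisenberg chain, has infinitely many exponentially localized precessing solitons at each speed between $0.4345$ and $2$. The proofs combine spatial dynamics on a six-dimensional center manifold with reversibility and Fredholm theory.
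\end{abstract}

\section{Introduction}

The classical Heisenberg chain
\begin{equation}\label{heis}
\partial_t S_n=S_n\times(S_{n+1}+S_{n-1}),\qquad S_n(t)\in\mathbb S^2,\quad n\in\Z,
\end{equation}
is the basic model of a one-dimensional ferromagnet. Its continuum limit, the Landau--Lifshitz equation, is integrable and has a two-parameter family of solitons~\cite{La,Ta}. The chain itself is generally regarded as non-integrable. It belongs to the class of isotropic chains
\begin{equation}\label{chain}
\partial_t S_n=\sum_{j=1}^{\ell}\sum_{\pm}V_j'(1-S_n\cdot S_{n\pm j})\,S_n\times S_{n\pm j},
\end{equation}
with energy $\sum_{n,j}V_j(1-S_n\cdot S_{n+j})$. By a \emph{nearest neighbor chain} we mean the case $\ell=1$ with $V=V_1$ smooth near $0$, $V(0)=0$ and $V'(0)=1$. We then write $\beta=V''(0)$. For~\eqref{heis} we have $\beta=0$.

A \emph{soliton} with speed $c$ and precession frequency $\Omega$ is, in this paper, a nonconstant solution
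\begin{equation}\label{ansatz}
S_n^1+iS_n^2=e^{-i\Omega t}\phi(n-ct),\qquad S_n^3=z(n-ct),
\end{equation}
whose profile $\m=(\re\phi,\im\phi,z)$ converges exponentially to $e_3=(0,0,1)$ at $\pm\infty$. By the symmetry $n\mapsto-n$ it suffices to consider $c>0$.

Such solutions are known for the integrable Ishimori chain~\cite{Is}, which has $V(x)=V_{\rm I}(x)=-2\log(1-x/2)$ and $\beta=1/2$. For $\kappa\in(0,\pi)$ and $\eps>0$ they have the parameters
\begin{equation}\label{param}
c=2\sin\kappa\,\frac{\sinh\eps}{\eps},\qquad \Omega=2-2\cos\kappa\cosh\eps-c\kappa,
\end{equation}
and the profiles
\begin{equation}\label{ish}
\phi(\xi)=-i\rho\Big[e^{i\kappa x}\sech\eps x\Big]_{x=\xi-1/2}^{x=\xi+1/2},\qquad
z(\xi)=1-\rho\Big[\tanh\eps x\Big]_{x=\xi-1/2}^{x=\xi+1/2},
\end{equation}
where $\rho=\sinh\eps/(\cosh\eps-\cos\kappa)$. Up to a translation and a rotation these are formulas (S1)--(S2) of~\cite{MBHM}. Neighboring spins in~\eqref{ish} are never antiparallel.

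Whether moving solitons exist without integrability is a delicate question. The linearization of a nearest neighbor chain about $e_3$ is solved by the spin waves $S^1_n+iS_n^2=e^{i(kn-\omega t)}$ with
\[
\omega(k)=2-2\cos k .
\]
A spin wave has the form~\eqref{ansatz} if $\omega(k)=\Omega+ck$. Since $\omega$ is bounded, this equation has a real solution whenever $c\neq0$. A moving pulse is thus always resonant, and one expects it to carry an oscillatory tail.

The numerical evidence points the other way. Schmidt, Schr\"oder and Luban~\cite{SSL} found very robust ``quasi-solitons'' on Heisenberg rings and conjectured that exact localized traveling solutions lie behind them. McRoberts, Bilitewski, Haque and Moessner~\cite{MBHM} deformed Ishimori solitons numerically along the family
\begin{equation}\label{interp}
V(x)=-\tfrac2\gamma\log(1-\gamma x/2),\qquad 0<\gamma\le1,
\end{equation}
into solitons of~\eqref{heis}. They saw no sign of decay, while noting that stable moving solitons are not generally expected to exist. The fate of solitons under isotropic perturbations is also central to the explanations offered for the long-lived spin superdiffusion in such chains~\cite{DGVW,MGV,MM,RDSK}. To our knowledge, the existence of an exact moving soliton has not been proved for any non-integrable chain of the form~\eqref{chain}. We prove it here, by two different mechanisms.

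The first mechanism uses the full rotation symmetry. The phase velocity $\omega(k)/k$ has the maximum $c^*\approx1.4492$, attained at the solution $k^*\approx2.3311$ of $\tan(k/2)=k$. If $\Omega=0$ and $c>c^*$, the only resonant wave number is $k=0$. The corresponding spin wave is a rigid rotation, and conservation of total spin forbids its emission. By Lemma~\ref{lem:curve} below, for each $c>c^*$ exactly one of the solitons~\eqref{ish} with $\kappa\in(\pi/2,\pi)$ has speed $c$ and $\Omega=0$. We denote its profile by $\m_c$. These solitons are not small: $\m_c(0)\to-e_3$ as $c\to\infty$.

\begin{theorem}\label{thm:large}
There is a set $\mathcal E\subset(c^*,\infty)$, finite in every bounded interval, with the following property. Let $I\subset(c^*,\infty)\setminus\mathcal E$ be a compact interval, let $\ell\ge1$ and let $W_1,\dots,W_\ell\in C^\infty(\R)$. Then there are $\lambda_0,\mu,C>0$ such that for all $c\in I$ and $|\lambda|<\lambda_0$ the chain~\eqref{chain} with
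\[
V_1=V_{\rm I}+\lambda W_1,\qquad V_j=\lambda W_j\quad(2\le j\le\ell)
\]
has a soliton $S_n(t)=\m_{c,\lambda}(n-ct)$. Its profile is smooth, depends smoothly on $(c,\lambda)$, and satisfies
\[
|\m_{c,\lambda}(\xi)-\m_c(\xi)|\le C|\lambda|e^{-\mu|\xi|},\qquad\xi\in\R .
\]
\end{theorem}

For small amplitudes, closeness to an integrable chain is not needed. Put
\[
\nu(k)=(1-\cos k)\big(1-2\beta(1-\cos k)\big),\qquad a(k)=\sqrt{2\cos k/\nu(k)}\quad\text{if }\nu(k)\cos k>0 .
\]
Our small solitons have smooth profiles with $\phi(-\xi)=\overline{\phi(\xi)}$ and, for $\xi\ge0$,
\begin{equation}\label{nls}
\big|\phi(\xi)-\eps a(k_0)e^{i(k_0\xi+\theta)}\sech(\eps\xi-T)\big|\le C\eps^2,\qquad
|\phi(\xi)|\le C\eps e^{-|\eps\xi-T|}.
\end{equation}
This describes one hump of Nonlinear Schr\"odinger (NLS) type if $T=0$, and two humps if $T$ is large. In both cases the energy is $\cO(\eps)$.

\begin{theorem}\label{thm:small}
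Consider a nearest neighbor chain with $\beta>\beta^*:=1/\omega(k^*)\approx0.2960$. For every small $\eps>0$ it has a soliton with $\Omega=0$ and speed
\[
c(\eps)=c^*+\frac{|\cos k^*|}{k^*}\,\eps^2+\cO(\eps^3),
\]
which satisfies~\eqref{nls} with $k_0=k^*$, $T=\theta=0$ and $C$ independent of $\eps$. The speeds $c(\eps)$ fill an interval with left endpoint $c^*$.
\end{theorem}

Theorem~\ref{thm:small} covers~\eqref{interp} for $\gamma\ge0.6$, but not the Heisenberg chain. There we use a second mechanism, destructive interference between the tails of two humps. Let $k_\flat\in(0,\pi/2)$ solve $k+\cot k=3\pi/2$, and put $c_\flat=2\sin k_\flat\approx0.43447$.

\begin{theorem}\label{thm:all}
Consider any nearest neighbor chain, for instance~\eqref{heis}, and let $c_\flat<c<2$. Put $k_0=\arcsin(c/2)$ if $\beta\le1/2$, and $k_0=\pi-\arcsin(c/2)$ otherwise. Then there are $C>0$ and a sequence $\eps_j\downarrow0$ such that for each $j$ the chain has a soliton with speed $c$ and frequency
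\[
\Omega_j=\omega(k_0)-ck_0-\eps_j^2\cos k_0+\cO(\eps_j^3).
\]
It satisfies~\eqref{nls} with $\eps=\eps_j$, some $\theta\in\R$, and either $T=0$ or $T\ge|\log\eps_j|-C$.
\end{theorem}

\begin{remark}
For~\eqref{heis} the upper bound $2$ is optimal at all amplitudes. The third component of~\eqref{heis} gives $c(1-z(\xi))=\int_{\xi-1}^\xi\im(\overline{\phi(t)}\phi(t+1))\,dt$ for every soliton. Hence
\[
|c|\int_\R(1-z)\le\int_\R|\phi|^2=\int_\R(1-z)(1+z)<2\int_\R(1-z).
\]
\end{remark}

\begin{remark}
A uniform magnetic field along $e_3$ shifts $\Omega$ by a constant. In a suitable field the solitons of Theorem~\ref{thm:all} therefore satisfy $S_{n+1}(t+1/c)=S_n(t)$. This is the form proposed in~\cite{SSL}, here on the infinite chain instead of a ring. We do not claim that the particular solitons computed in~\cite{MBHM,SSL} are exact, and we do not address stability.
\end{remark}

We now indicate the earlier work on which our methods rest. Center manifold reduction for lattice waves was introduced by Iooss and Kirchg\"assner~\cite{Io,IK}, and homoclinic orbits at a reversible $1{:}1$ resonance were constructed in~\cite{IP}. Hilder, de Rijk and Schneider~\cite{HRS} obtained localized waves in a Fermi--Pasta--Ulam chain just above an interior maximum of the phase velocity, controlling the zero mode by a first integral. Theorem~\ref{thm:small} uses this technique, with the flux of transverse spin as the first integral. Our center manifold is built on a space of trajectories, as in~\cite{FS}.

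The cancellation of tails between two humps was found numerically and asymptotically for the third-order NLS equation~\cite{CA,KLST,YA}, which arises as a normal form for NLS lattices~\cite{PR}. Mielke, Holmes and O'Reilly~\cite{MHO} proved the existence of multi-hump orbits near a given homoclinic orbit to a Hamiltonian saddle-center. Our proof of Theorem~\ref{thm:all} needs neither a given homoclinic orbit nor a lower bound on the tail.

\subsection{Approach and plan of the paper}

In \S\ref{sec:sd} we write the profile equation as a reversible advance-delay equation and find two first integrals. We choose parameters near a tangency of the line $\Omega+ck$ and the curve $\omega(k)$ with exactly one further intersection. In \S\ref{sec:cm} we reduce the problem to an ordinary differential equation in $\C^3$, which couples the NLS soliton equation to one fast oscillator.

In \S\ref{sec:red} we follow its unstable orbit. A single real number $\delta$ measures the failure of this orbit to close up after one hump. If $\Omega=0$, one first integral forces $\delta=0$. If $\delta\ne0$, the orbit passes near the origin, and it closes up after a second hump when a certain phase is a multiple of $2\pi$. The other first integral allows us to show that this phase diverges as $\eps\to0$.

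The theorems are proved in \S\ref{sec:proofs}. For Theorem~\ref{thm:large} we integrate the profile equation once, which removes the resonance at $k=0$, and apply Fredholm theory along the branch $\m_c$. Open questions are collected in \S\ref{sec:open}.

\section{The spatial dynamics problem}\label{sec:sd}

In \S\S\ref{sec:sd}--\ref{sec:red} we consider a nearest neighbor chain and small $\phi$. For small $p,q\in\C$ put $z(p)=\sqrt{1-|p|^2}$, $g=V'\big(1-\re(\bar pq)-z(p)z(q)\big)$ and
\[
F(p,q)=g\,\big(z(p)q-z(q)p\big),\qquad G(p,q)=g\,\im(\bar pq).
\]
Both functions are antisymmetric in $(p,q)$. Write $\phi_\pm=\phi(\cdot\pm1)$. The first two components of~\eqref{chain} for the ansatz~\eqref{ansatz} read $ic\phi'-\Omega\phi=F(\phi,\phi_+)+F(\phi,\phi_-)$, that is,
\begin{equation}\label{profile}
\cL\phi:=ic\phi'-\Omega\phi+2\phi-\phi_+-\phi_-=N(\phi):=\sum_\pm\big(F(\phi,\phi_\pm)-\phi_\pm+\phi\big).
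\end{equation}
The third component, $-c\,z(\phi)'=G(\phi,\phi_+)+G(\phi,\phi_-)$, follows on multiplying by $\bar\phi$ and taking imaginary parts. Small continuous solutions of~\eqref{profile} are smooth.

The function $F(p,q)-q+p$ is smooth and vanishes to third order at $0$. Hence
\begin{equation}\label{Nlip}
|N(\phi)(\xi)-N(\tilde\phi)(\xi)|\le C\big(|\phi|_\xi+|\tilde\phi|_\xi\big)^2|\phi-\tilde\phi|_\xi,
\end{equation}
where $|\cdot|_\xi$ is the maximum over the points $\xi,\xi\pm1$. For $\phi=Ae^{i\kappa\xi}$ we have $g=V'((1-\cos\kappa)|A|^2)$ and $N(\phi)=\omega(\kappa)(1-gz(A))\phi$, so
\begin{equation}\label{plane}
N(Ae^{i\kappa\xi})=\big(\nu(\kappa)|A|^2A+\cO(|A|^5)\big)e^{i\kappa\xi}.
\end{equation}

\paragraph{Reversibility.} Both sides of~\eqref{profile} commute with translations, with the rotations $\phi\mapsto e^{i\theta}\phi$, and with $(\mathcal R\phi)(\xi)=\overline{\phi(-\xi)}$.

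\paragraph{First integrals.} The spin fluxes in the moving frame are
\begin{align*}
J[\phi](\xi)&=c\big(z(\phi(\xi))-1\big)+\int_{\xi-1}^\xi G(\phi(t),\phi(t+1))\,dt,\\
K[\phi](\xi)&=c\phi(\xi)+i\int_{\xi-1}^\xi F(\phi(t),\phi(t+1))\,dt .
\end{align*}
By antisymmetry, $J'=0$ and $K'=-i\Omega\phi$ at each point where~\eqref{profile} holds. Thus $J$ is always a first integral, and $K$ is one if $\Omega=0$.

\subsection{Spectral analysis}

We have $\cL e^{ik\xi}=D(k)e^{ik\xi}$ with $D(k)=\omega(k)-ck-\Omega$. The relations~\eqref{param} say exactly that $D(\kappa\pm i\eps)=0$, and from now on we use $(\kappa,\eps)$ as parameters. At $(\kappa,\eps)=(k_0,0)$ the symbol is $D_0(k)=\omega(k)-\omega(k_0)-\omega'(k_0)(k-k_0)$.

\begin{lemma}\label{lem:real}
Let $k_\flat<k_0<\pi-k_\flat$ and $k_0\ne\pi/2$. The real zeros of $D_0$ are the double zero $k_0$ and one simple zero $k_1$, and $D_0'(k_1)<0$.
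\end{lemma}
\begin{proof}
Since $\omega(\pi-k)=4-\omega(k)$, the substitution $k\mapsto\pi-k$ reduces the claim to $k_0<\pi/2$. Put $c_0=2\sin k_0$. The critical points of $D_0$ are the minima $k_0+2\pi j$, with values $-2\pi jc_0$, and the maxima $\pi-k_0+2\pi j$, with values $M-2\pi jc_0$. Here $j\in\Z$ and $M=4\cos k_0-c_0(\pi-2k_0)>0$. The inequality $M<2\pi c_0$ is equivalent to $k_0+\cot k_0<3\pi/2$, that is, to $k_0>k_\flat$. So the only zero besides $k_0$ lies in $(\pi-k_0,k_0+2\pi)$, where $D_0'<0$.
\end{proof}

We call $k_0$ \emph{admissible} if $k_\flat<k_0<\pi-k_\flat$ and $\nu(k_0)\cos k_0>0$. Fix an admissible $k_0$ and let
\[
\cP=\{(\kappa,\eps):|\kappa-k_0|\le\eps_0,\ 0<\eps\le\eps_0\}.
\]
We shall decrease $\eps_0$ finitely many times. All constants are uniform on $\cP$.

\begin{lemma}\label{lem:strip}
There is $\eta>0$ such that, for parameters in $\cP$, the zeros of $D$ in $|\im k|\le4\eta$ are simple and equal to
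\[
k_u=\kappa-i\eps,\qquad k_s=\kappa+i\eps,\qquad k_w\in\R .
\]
The zero $k_w$ is continuous on $\cP$, with $|k_w-\kappa|\ge1/C$ and $1/C\le-D'(k_w)\le C$. On $|\im k|=4\eta$ we have $|D(k)|\ge(1+|k|)/C$. Moreover,
\begin{equation}\label{defb}
b:=\frac{2i\eps\cos\kappa}{D'(k_s)}=1+\cO(\eps).
\end{equation}
\end{lemma}
\begin{proof}
Since $D(k)+ck$ is uniformly bounded on $|\im k|\le1$, the zeros in this strip lie in a fixed compact set. Choose $\eta\le1/4$ such that $D_0$ has no non-real zero with $|\im k|\le4\eta$. By Rouch\'e's theorem $D$ has three zeros there. Two are $k_u$ and $k_s$. The third is close to $k_1$, and it is real because non-real zeros come in conjugate pairs. Finally,
$D'(k_s)=2\sin\kappa\,(\cosh\eps-\eps^{-1}\sinh\eps)+2i\cos\kappa\sinh\eps$.
\end{proof}

We also assume $\eps_0\le\eta/2$. The next lemma describes the curve $\Omega=0$ at all amplitudes.

\begin{lemma}\label{lem:curve}
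For each $\eps\in\R$ the equation $\Omega=0$ has a unique solution $\kappa(\eps)\in(\pi/2,\pi)$. It is even and analytic in $\eps$, and $\kappa(0)=k^*$. The corresponding speed is an analytic diffeomorphism $c\colon(0,\infty)\to(c^*,\infty)$ with the expansion stated in Theorem~\ref{thm:small}.
\end{lemma}
\begin{proof}
In~\eqref{param} we have $\Omega<0$ at $\kappa=\pi/2$ and $\Omega>0$ at $\kappa=\pi$. In between,
\[
\partial_\kappa\Omega=2\sin\kappa\,(\cosh\eps-\eps^{-1}\sinh\eps)-2\kappa\cos\kappa\,\eps^{-1}\sinh\eps>0 .
\]
This gives $\kappa(\eps)$. At $\eps=0$ the equation reads $\tan(\kappa/2)=\kappa$, and its solution $k^*$ lies in $(2\pi/3,3\pi/4)$. As $k_\flat<\pi/6$, Lemma~\ref{lem:real} applies with $k_0=k^*$ and $k_1=0$. It confirms that $c^*=2\sin k^*$ is the maximum of $\omega(k)/k$.

Along the curve, $\omega(k_s)=ck_s$. Hence $(c-c^*)k_s=\omega(k_s)-c^*k_s=-\eps^2\cos k^*+\cO(\eps^3)$, which is the expansion. Differentiation gives $c'(\eps)k_s=D'(k_s)(\kappa'(\eps)+i)\neq0$ for $\eps>0$. Finally $c=|\omega(k_s)|/|k_s|\to\infty$ as $\eps\to\infty$.
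\end{proof}

\section{Reduction to a center manifold}\label{sec:cm}

We need only a Lipschitz center manifold, but with bounds that are uniform on $\cP$. We therefore construct it directly. For $\sigma>0$ let $E_\sigma$ be the space of continuous $f\colon\R\to\C$ with $\|f\|_\sigma=\sup_\xi e^{-\sigma|\xi|}|f(\xi)|<\infty$. Sums over $j$ in this section run over $\{u,s,w\}$.

\subsection{The affine problem}

Put $\Gamma(\xi)=i\sum_je^{ik_j\xi}/D'(k_j)$. Then $\cL\Gamma=0$ and $|\Gamma(\xi)|\le C\eps^{-1}e^{\eps|\xi|}$.

\begin{lemma}\label{lem:affine}
There is a function $h=\mathcal Rh$ such that $e^{4\eta|\xi|}h$ is bounded and continuous on $\cP$ with values in $L^\infty$, and such that for all $f\in E_{3\eta}$ the function
\[
(\mathcal Gf)(\xi)=(h*f)(\xi)+\int_0^\xi\Gamma(\xi-t)f(t)\,dt
\]
is a $C^1$ solution of $\cL\mathcal Gf=f$. The operator $\mathcal G$ commutes with $\mathcal R$, and its norm on $E_\eta$ and on $E_{3\eta}$ is at most $C/\eps$.
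\end{lemma}
\begin{proof}
Consider the fundamental solutions
\[
h_\pm(\xi)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\im k=\pm4\eta}\frac{e^{ik\xi}}{D(k)}\,dk .
\]
On these lines $1/D(k)+1/(ck)=\cO((1+|k|)^{-2})$. The term $1/(ck)$ contributes a constant multiple of the indicator function of $\{\mp\xi>0\}$. Hence $e^{\pm4\eta\xi}h_\pm$ is bounded and depends continuously on the parameters. Also $\mathcal Rh_+=h_-$, and the residue theorem gives $h_--h_+=\Gamma$.

Let $h=h_+$ for $\xi>0$ and $h=h_-$ for $\xi<0$. Then $h_-=h+\mathbf 1_{\xi>0}\Gamma$. For compactly supported $f$, the function $\mathcal Gf$ differs from $h_-*f$ by a combination of the $e^{ik_j\xi}$, so $\cL\mathcal Gf=f$. For general $f$ this identity follows by truncation in the sense of distributions, and it implies $\mathcal Gf\in C^1$. The symmetry follows from $\mathcal R\Gamma=-\Gamma$, and the norm bounds from $\eps\le\eta/2$.
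\end{proof}

\subsection{The reduced system}

Write $a=a(\kappa)$ and $\phi=\eps a\varphi$. Let $\Pi$ be the nearest point projection of $\C$ onto the disc of radius $20$, and put
\[
N_\eps(\varphi)=\frac{N(\eps a\,\Pi\circ\varphi)}{\nu(\kappa)\,\eps^3a^3}.
\]
At points with $|\varphi|_\xi\le20$, equation~\eqref{profile} is equivalent to
\begin{equation}\label{scaled}
\cL\varphi=2\eps^2\cos\kappa\;N_\eps(\varphi).
\end{equation}
The map $N_\eps$ has the symmetries of $N$. It satisfies~\eqref{Nlip} and is globally Lipschitz on $E_\eta$, both uniformly on $\cP$.

For $U=(u,s,w)\in\C^3$ we set $|U|=|u|+|s|+|w|$ and
\[
RU=(\bar s,\bar u,\bar w),\qquad \varphi_U(\xi)=ue^{ik_u\xi}+se^{ik_s\xi}+we^{ik_w\xi}.
\]
The reduced system, in the slow variable $X=\eps\xi$, will be
\begin{equation}\label{red}
u'=u-\bar b\,\cN(U),\qquad s'=-s+b\,\cN(U),\qquad w'=i\Lambda w+i\eps r\,\cN(U),
\end{equation}
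with the real coefficients $\Lambda=(k_w-\kappa)/\eps$ and $r=2\cos\kappa/D'(k_w)$.

\begin{proposition}\label{prop:cm}
There are globally Lipschitz maps $\Phi\colon\C^3\to E_\eta$ and $\cN\colon\C^3\to\C$, jointly continuous in $U$ and $(\kappa,\eps)\in\cP$, with the following properties.
\begin{itemize}
\item[(i)] Both vanish at $0$ and commute with $e^{i\theta}$. Moreover $\Phi(RU)=\mathcal R\Phi(U)$ and $\cN(RU)=\overline{\cN(U)}$.
\item[(ii)] In the norm of $C([-1,1])$, the difference $\Phi(U)-\varphi_U$ is at most $C\eps|U|^3$, and it is Lipschitz in $U$ with constant $C\eps$.
\item[(iii)] $|\cN(U)-\cN(\tilde U)|\le C(|U|+|\tilde U|)^2|U-\tilde U|$. If $w=0$ and $|U|\le1$, then
\[
\big|\cN(U)-|u+s|^2(u+s)\big|\le C\eps|U|^3 .
\]
\item[(iv)] If $U(X)$ solves~\eqref{red}, then $\phi=\eps a\,\Phi(U(0))$ satisfies $\phi(\tau+\cdot)=\eps a\,e^{i\kappa\tau}\Phi(U(\eps\tau))$ for all $\tau$. It solves~\eqref{profile} at every $\tau$ with $|U(\eps\tau)|\le10$.
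\end{itemize}
\end{proposition}
\begin{proof}
The right-hand side of
\begin{equation}\label{fix}
\varphi=\varphi_U+2\eps^2\cos\kappa\;\mathcal GN_\eps(\varphi)
\end{equation}
is Lipschitz in $\varphi\in E_\eta$ with constant $C\eps$. For fixed $\varphi$ it is continuous in $(U,\kappa,\eps)$. So~\eqref{fix} has a unique solution $\Phi(U)$, which is jointly continuous, has Lipschitz constant at most $2$, and solves~\eqref{scaled}. We put $\cN(U)=N_\eps(\Phi(U))(0)$.

Uniqueness gives (i). By~\eqref{Nlip} we have $\|N_\eps(\varphi)\|_{3\eta}\le C\|\varphi\|_\eta^3$, and (ii) follows from Lemma~\ref{lem:affine}. The first bound in (iii) is~\eqref{Nlip}. If $w=0$ and $|U|\le1$, then $\Phi(U)=(u+s)e^{i\kappa\xi}+\cO(\eps|U|)$ on $[-1,1]$, and~\eqref{plane} gives the second bound.

For (iv), fix $U^0\in\C^3$, let $\varphi=\Phi(U^0)$ and $f=N_\eps(\varphi)$, and define $\alpha(\xi)\in\C^3$ by
\[
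\alpha_j'=ik_j\alpha_j+\frac{2i\eps^2\cos\kappa}{D'(k_j)}f,\qquad\alpha(0)=U^0 .
\]
Then~\eqref{fix} says $\varphi=\sum_j\alpha_j+2\eps^2\cos\kappa\;h*f$. Hence $\varphi(\tau+\cdot)$ solves~\eqref{fix} with $U=\alpha(\tau)$. By uniqueness it equals $\Phi(\alpha(\tau))$, and so $f(\tau)=\cN(\alpha(\tau))$. Consequently $U(\eps\tau)=e^{-i\kappa\tau}\alpha(\tau)$ is the solution of~\eqref{red} with initial value $U^0$. If $|U(\eps\tau)|\le10$, then $|\varphi|_\tau\le20$ by (ii), so the cut-off is inactive at $\tau$.
\end{proof}

By (i), if $U(X)$ solves~\eqref{red}, then so do $e^{i\theta}U(X)$ and $RU(-X)$.

\subsection{The first integrals on the center manifold}

\begin{lemma}\label{lem:int}
Let $U$ solve~\eqref{red} on a closed half-line, with $|U|\le10$ and $U\to0$ at the infinite end. Then on this half-line
\begin{equation}\label{Jred}
\Big|\re\big(D'(k_s)\,s\bar u\big)+\tfrac12D'(k_w)|w|^2\Big|\le C\eps|U|^4 .
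\end{equation}
If $\Omega=0$, then also $cw+Y(U)=0$, where $Y$ is a fixed function on $\{|U|\le10\}$ with Lipschitz constant $C\eps$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:cm}(iv), $J[\eps a\Phi(U(X))](0)$ is constant, hence zero. Up to terms of order four, $J[\phi](0)$ equals
\[
Q(\phi)=-\frac c2|\phi(0)|^2+\int_{-1}^0\im\big(\overline{\phi(t)}\phi(t+1)\big)dt .
\]
Integrating the exponentials gives
\[
Q(\varphi_U)=\frac12\sum_{j,l}U_j\overline{U_l}\,\frac{D(k_j)-D(\bar k_l)}{k_j-\bar k_l},
\]
where the quotient means $D'(k_j)$ if $k_j=\bar k_l$. All other quotients vanish, so $Q(\varphi_U)$ is the expression in~\eqref{Jred}. The estimate now follows from Proposition~\ref{prop:cm}(ii).

If $\Omega=0$, then $k_w=0$, and in the same way $K[\eps a\Phi(U(X))](0)=0$. The linear part of $K[\cdot](0)$ maps $e^{ik\xi}$ to $-D(k)/k$ for $k\ne0$, and it maps the constant $1$ to $c$. So it maps $\varphi_U$ to $cw$. We put $Y(U)=(\eps a)^{-1}K[\eps a\Phi(U)](0)-cw$. The Lipschitz bound follows from Proposition~\ref{prop:cm}(ii), since the nonlinear part of $K$ is cubic.
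\end{proof}

\section{Analysis of the reduced system}\label{sec:red}

We write~\eqref{red} as $U'=LU+\mathbf b\,\cN(U)$ with $L=\operatorname{diag}(1,-1,i\Lambda)$ and $\mathbf b=(-\bar b,b,i\eps r)$. Replacing $\mathbf b$ by $(-1,1,0)$ and $\cN$ by $|u+s|^2(u+s)$ leads to the equation $A''=A-2|A|^2A$ for $A=u+s$. Its solution $A=\sech X$ corresponds to
\[
U_0=(u_0,s_0,0),\qquad u_0=\tfrac12e^{-X}\sech^2X,\qquad s_0=\tfrac12e^{X}\sech^2X .
\]
We have $|U_0|=\sech X$ and $RU_0(-X)=U_0(X)$. For $X\ge0$ we have $\frac12e^{-X}\le s_0\le2e^{-X}$.

\subsection{The unstable orbit}

\begin{lemma}\label{lem:unstable}
System~\eqref{red} has a solution $U$, with $U(0)$ continuous on $\cP$, such that $u(0)=\overline{s(0)}$, $|u|<|s|$ on $(0,\frac12]$, and
\begin{equation}\label{unst}
|U-U_0|\le C\eps e^{X},\quad|w|\le C\eps e^{3X}\quad(X\le1),\qquad|w(0)|\le C\eps^2 .
\end{equation}
\end{lemma}
\begin{proof}
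Consider the equation
\[
U(X)=(2e^X,0,0)+\int_{-\infty}^Xe^{L(X-y)}\mathbf b\,\cN(U(y))\,dy .
\]
We have $|e^{LX}|\le e^X$ for $X\ge0$, and $\cN$ is cubic. So for a fixed, sufficiently negative $X_0$, the right-hand side is a contraction on the ball $\sup_{X\le X_0}e^{-X}|U|\le3$. The fixed point depends continuously on the parameters, by dominated convergence. We extend it to $\R$ by the flow.

The function $U_0$ solves the same integral equation with the replacements made above. Put $d=e^{-X}|U-U_0|$. As long as $d\le1$, Proposition~\ref{prop:cm}(iii) and~\eqref{defb} give
\[
d(X)\le C\int_{-\infty}^Xe^{2y}(d(y)+\eps)\,dy .
\]
Gronwall's inequality yields $d\le C\eps$ for $X\le2$.

By~\eqref{red}, the function $|s|^2-|u|^2$ is therefore $\cO(\eps)$-close in $C^1([-1,1])$ to $s_0^2-u_0^2=\sech^2X\tanh X$. The latter has positive derivative on $[-\frac35,\frac35]$. So $|s|^2-|u|^2$ has exactly one zero in this interval. The zero is $\cO(\eps)$ and continuous on $\cP$, and $us=\frac14+\cO(\eps)$ there. We translate it to $X=0$ and rotate by an angle $\cO(\eps)$ to make $u(0)s(0)$ positive. Then $u(0)=\overline{s(0)}$, $|u|<|s|$ on $(0,\frac12]$, and the first bound in~\eqref{unst} holds.

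Finally,
\[
w(X)=i\eps r\int_{-\infty}^Xe^{i\Lambda(X-y)}\cN(U(y))\,dy,\qquad\cN(U(y))=\sech^3y+\cO(\eps e^{3y}).
\]
This gives the second bound. The third follows by integrating the $\sech^3$ term by parts, since $|\Lambda|\ge1/(C\eps)$.
\end{proof}

From now on $U$ denotes this solution. We put $\delta=\im w(0)$ and $U^+(X)=RU(-X)$. Then
\begin{equation}\label{defect}
U(0)-U^+(0)=(0,0,2i\delta),\qquad|\delta|\le C\eps^2,
\end{equation}
and for $X\ge0$,
\begin{equation}\label{stab}
|U^+-U_0|\le C\eps e^{-X},\qquad|w^+|\le C\eps e^{-3X}.
\end{equation}
If $\delta=0$, then $U=U^+$ is a reversible homoclinic orbit.

\subsection{Resonance with the zero mode}

\begin{proposition}\label{prop:zero}
If $\Omega=0$, then $\delta=0$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:int} to $U$ on $(-\infty,0]$ and to $U^+$ on $[0,\infty)$, and subtract the two identities at $X=0$. By~\eqref{defect} we get $2c|\delta|\le C\eps|\delta|$.
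\end{proof}

\subsection{The passage near the origin}

For $\Omega\ne0$ we have no lower bound on $|\delta|$. We therefore compare $U$ with the exact solution $U^+$, so that the errors are small relative to $\delta$.

\begin{lemma}\label{lem:pass}
On the open set $\{\delta\ne0\}\subset\cP$ the time $T=\inf\{X>0:|u(X)|\ge|s(X)|\}$ is finite and continuous, and $T\ge|\log\eps|-C$. On $(-\infty,T]$ we have
\begin{equation}\label{hump}
|U|\le10e^{-|X|},\qquad|U-U_0|\le C\eps .
\end{equation}
At $X=T$ we have
\begin{equation}\label{atT}
s=s_0(T)(1+\cO(\eps)),\qquad w=2i\delta e^{i\Lambda T}(1+\cO(\eps)),\qquad\re\big(D'(k_s)s\bar u\big)>0 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unstable}, $T>\frac12$. Put $T_1=\min\{T,\log(1/|\delta|)\}$.

\emph{Step 1: estimates on $[0,T_1]$.} Let $[0,X_1]\subset[0,T_1]$ be the maximal interval on which $|U|\le10e^{-X}$. On it, $Z=U-U^+$ satisfies $|\cN(U)-\cN(U^+)|\le Ce^{-2X}|Z|$. Hence, by~\eqref{defect},
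\[
e^{-X}|Z(X)|\le2|\delta|+C\int_0^Xe^{-2y}\,e^{-y}|Z(y)|\,dy .
\]
So $|Z|\le C|\delta|e^X$ and $|\cN(U)-\cN(U^+)|\le C|\delta|e^{-X}$. The $s$- and $w$-components of the equation for $Z$ now give
\[
|s-s^+|\le C|\delta|Xe^{-X},\qquad|w-w^+-2i\delta e^{i\Lambda X}|\le C\eps|\delta| .
\]
Here $|\delta|X\le|\delta|\log(1/|\delta|)\le|\delta|^{1/2}\le C\eps$. With~\eqref{stab} we obtain
\begin{equation}\label{three}
\begin{gathered}
|u-u_0|\le C\eps e^{-X}+C|\delta|e^X,\qquad|s-s_0|\le C\eps e^{-X},\\
|w-2i\delta e^{i\Lambda X}|\le C\eps\big(|\delta|+e^{-3X}\big).
\end{gathered}
\end{equation}
Since $|u|\le|s|$ and $|\delta|\le e^{-X}$, it follows that $|U|\le(6+C\eps)e^{-X}$. Therefore $X_1=T_1$, and~\eqref{Jred} holds on $(-\infty,T_1]$.

\emph{Step 2: $T$ is finite.} Suppose that $T_1=\log(1/|\delta|)$. At this time $|U|\le10|\delta|$ and $|w|\ge|\delta|$. As $|D'(k_s)|\le C\eps$, the estimate~\eqref{Jred} yields $\delta^2\le C\eps\delta^2$, which is impossible. Hence $T=T_1<\log(1/|\delta|)$.

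\emph{Step 3: the state at time $T$.} We have $|u(T)|=|s(T)|$ and $s_0(T)-u_0(T)\ge\tanh(\frac12)e^{-T}$. So~\eqref{three} gives $e^{-T}\le C\eps e^{-T}+C|\delta|e^T$, that is,
\begin{equation}\label{Tlarge}
e^{-2T}\le C|\delta|\le C\eps^2 .
\end{equation}
This is the lower bound on $T$. Together with~\eqref{three} it gives the first two claims in~\eqref{atT}. It also gives $|U(T)|^4\le C\delta^2$. Since $D'(k_w)\le-1/C$, the third claim follows from~\eqref{Jred}.

On $[0,T]$ we also have $|u-u_0|\le Ce^{-X}$, and $\min\{|\delta|e^X,e^{-X}\}\le|\delta|^{1/2}\le C\eps$. With~\eqref{three} and~\eqref{unst} this proves~\eqref{hump}.

\emph{Step 4: continuity.} At $X=T$, by~\eqref{red},~\eqref{atT} and~\eqref{Tlarge},
\[
\big(|u|^2-|s|^2\big)'=4|s|^2+\cO(e^{-4T})>0 .
\]
Thus $T$ is a simple zero of $|u|^2-|s|^2$. This function is negative on $[\frac12,T)$, and it is negative on $(0,\frac12]$ for all parameters. Hence $T$ is continuous.
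\end{proof}

\subsection{Homoclinic solutions}

\begin{proposition}\label{prop:wind}
Let $\eps\mapsto(\kappa(\eps),\eps)\in\cP$ be a continuous curve, defined for small $\eps>0$. Then there is a sequence $\eps_j\downarrow0$ such that at each $\eps_j$ either $\delta=0$, or $\delta\neq0$ and $e^{i\theta}U(T)$ is fixed by $R$ for some $\theta\in\R$.
\end{proposition}
\begin{proof}
If the zeros of $\delta$ accumulate at $\eps=0$, we are done. Otherwise $\delta\ne0$ on some interval $(0,\eps_1]$. We evaluate $U$ at $X=T$ and put $\zeta=D'(k_s)s\bar u$. By~\eqref{defb} and~\eqref{atT},
\[
w^2\bar u\bar s=w^2\,\frac{\bar s}{s}\,\frac{\zeta}{D'(k_s)}=\frac{2i\delta^2}{\eps\cos\kappa}\,e^{2i\Lambda T}\,\zeta\,(1+\cO(\eps)),\qquad\re\zeta>0 .
\]
All factors are continuous in $\eps$, and the last two stay in the open right half-plane. So $w^2\bar u\bar s$ has a continuous argument $\Theta(\eps)$ on $(0,\eps_1]$ with $|\Theta-2\Lambda T|\le2\pi$. Since $|\Lambda|T\to\infty$ as $\eps\to0$, the intermediate value theorem gives $\eps_j\downarrow0$ with $\Theta(\eps_j)\in2\pi\Z$.

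At such a value, choose $\theta$ with $e^{i\theta}w\in\R$. Then $e^{2i\theta}us>0$. As $|u|=|s|$, we get $e^{i\theta}u=\overline{e^{i\theta}s}$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:small} and~\ref{thm:all}}

Suppose that one of the alternatives in Proposition~\ref{prop:wind} holds, and set $T=\theta=0$ if $\delta=0$. The solution $\tilde U(X)=e^{i\theta}U(X+T)$ of~\eqref{red} has $\tilde U(0)=R\tilde U(0)$, so $\tilde U(X)=R\tilde U(-X)$. By~\eqref{unst} and~\eqref{hump} it is homoclinic to $0$ and satisfies $|\tilde U|\le10$.

By Proposition~\ref{prop:cm}, $\phi=\eps a\Phi(\tilde U(0))$ solves~\eqref{profile} on $\R$, is fixed by $\mathcal R$, and satisfies
\[
\phi(\xi)=\eps a\,e^{i\kappa\xi}\big(\tilde u+\tilde s+\tilde w+\cO(\eps|\tilde U|^3)\big)(\eps\xi).
\]
So~\eqref{unst} and~\eqref{hump} give~\eqref{nls} with $\kappa$ in place of $k_0$ and $-\theta$ in place of $\theta$. In both applications below $\kappa-k_0=\cO(\eps^2)$. We may then replace $\kappa$ by $k_0$ and absorb $(\kappa-k_0)T/\eps$ into $\theta$, because $|\kappa-k_0|\,|\xi-T/\eps|\sech(\eps\xi-T)\le C\eps$.

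For Theorem~\ref{thm:small} take $k_0=k^*$. Since $\cos k^*<0$, this wave number is admissible exactly if $\beta>\beta^*$. On the curve of Lemma~\ref{lem:curve} we have $\Omega=0$, hence $\delta=0$ for all small $\eps$ by Proposition~\ref{prop:zero}. This proves Theorem~\ref{thm:small}.

In Theorem~\ref{thm:all} we have $k_\flat<k_0<\pi-k_\flat$. If $\beta\le\frac12$, then $1-2\beta(1-\cos k_0)\ge\cos k_0>0$. If $\beta>\frac12$, then $1-2\beta(1-\cos k_0)<\cos k_0<0$. So $k_0$ is admissible in both cases. Define $\kappa(\eps)=k_0+\cO(\eps^2)$ by $2\sin\kappa=c\,\eps/\sinh\eps$. The speed equals $c$ along this curve, and we apply Proposition~\ref{prop:wind} and Lemma~\ref{lem:pass}. The expansion of $\Omega_j$ follows from
\[
\Omega-\omega(k_0)+ck_0=D_0(k_s)=-\eps^2\cos k_0+\cO(\eps^3).
\]
This proves Theorem~\ref{thm:all}.\qed

\subsection{The integrated profile equation}

We turn to solitons of arbitrary amplitude. Let $\Sigma=\operatorname{diag}(1,-1,1)$. Let $\cX$ be the space of continuous $v\colon\R\to\R^3$ that vanish at infinity and satisfy $v(-\xi)=\Sigma v(\xi)$, with the supremum norm. For $\m=e_3+v$ and the potentials of Theorem~\ref{thm:large} put
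\[
\mathcal F(v;c,\lambda)(\xi)=cv(\xi)+\sum_{j=1}^\ell\int_{\xi-j}^\xi V_j'\big(1-\m(t)\cdot\m(t+j)\big)\,\m(t)\times\m(t+j)\,dt .
\]
This is well defined near $v_c=\m_c-e_3\in\cX$. It takes values in $\cX$, because $\Sigma p\times\Sigma q=-\Sigma(p\times q)$.

The equation $\partial_\xi\mathcal F=0$ is~\eqref{chain} for $S_n=\m(n-ct)$. For $v\in C^1$ we have
\begin{equation}\label{length}
\m\cdot\partial_\xi\mathcal F=c\,\m\cdot\m' .
\end{equation}
Thus every zero of $\mathcal F$ is smooth, has $|\m|=1$, and gives a solution of~\eqref{chain}. Conversely, $\mathcal F(v_c;c,0)=0$. We write $\cA_\eps=\partial_v\mathcal F(v_c;c,0)$ with $c=c(\eps)$ as in Lemma~\ref{lem:curve}. This operator does not depend on the $W_j$.

\begin{lemma}\label{lem:fred}
For $\eps>0$ the operator $\cA_\eps$ is Fredholm of index zero on $\cX$, and it is analytic in $\eps$.
\end{lemma}
\begin{proof}
The linearization of $\mathcal F(\cdot\,;c,0)$ at $v=0$ is
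\[
v\mapsto cv+\int_{\xi-1}^\xi e_3\times\big(v(t+1)-v(t)\big)dt .
\]
It multiplies $v^3$ by $c$. On $v^1+iv^2$ it acts as $c$ plus convolution with an $L^1$ function, with symbol $c-\omega(k)/k\ge c-c^*>0$. By Wiener's lemma it is invertible on continuous functions vanishing at infinity, and hence on $\cX$.

The difference between $\cA_\eps$ and this operator has the form $\int_{\xi-1}^\xi(M_0(t)v(t)+M_1(t)v(t+1))\,dt$ with continuous matrices $M_0,M_1$ vanishing at infinity. It is compact by the Arzel\`a--Ascoli theorem. Finally, the components of $v_c$ in~\eqref{ish} extend holomorphically to complex $\eps$ near any positive value, with uniform exponential decay. This gives analyticity.
\end{proof}

\begin{lemma}\label{lem:inj}
The operator $\cA_\eps$ is injective for all small $\eps>0$.
\end{lemma}
\begin{proof}
We use \S\S\ref{sec:sd}--\ref{sec:cm} with $V=V_{\rm I}$, $k_0=k^*$ and $k_w=0$. Here $a=1/\sin(\kappa/2)$, and~\eqref{ish} gives
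\[
\phi(\xi)=\eps a\,e^{i\kappa\xi}\sech(\eps\xi)(1+\cO(\eps)).
\]
Suppose that $\cA_\eps v=0$ with $v\ne0$, along a sequence $\eps\to0$. Then $v\in C^1$, and linearizing~\eqref{length} gives $\m_c\cdot v=0$. Hence $v$ is determined by $\chi=v^1+iv^2$, and $\chi$ solves the linearization of~\eqref{profile},
\[
\cL\chi=f:=N'(\phi)\chi .
\]
Normalize $\sup|\chi|=1$. Then $|f(\xi)|\le C\eps^2\sech^2(\eps\xi)$. We claim that
\[
\chi=h*f+\frac{i}{D'(0)}\int_{-\infty}^\xi f\,dt+\frac1{2\eps\cos\kappa}\Big(b\int_{-\infty}^\xi e^{ik_s(\xi-t)}f\,dt+\bar b\int_\xi^\infty e^{ik_u(\xi-t)}f\,dt\Big).
\]
The right-hand side differs from $\mathcal Gf$ by a combination of the $e^{ik_j\xi}$. So the difference of the two sides is a bounded solution of the homogeneous equation. It is constant, since the only real zero of $D$ is the simple zero $0$. It also vanishes at $-\infty$, which proves the claim.

The first two terms in the formula are $\cO(\eps)$. Define $B$ by $\chi(\xi)=e^{i\kappa\xi}B(\eps\xi)$. The formula shows that $B$ is $\cO(\eps)$-close to a function which is uniformly Lipschitz and $\cO(e^{-|X|})$. In particular $\chi(\xi\pm1)=e^{i\kappa(\xi\pm1)}B(\eps\xi)+\cO(\eps)$. Differentiating~\eqref{plane} in $A$ and using $\nu a^2=2\cos\kappa$, we find
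\[
f(\xi)=2\eps^2\cos\kappa\;e^{i\kappa\xi}\sech^2(\eps\xi)\big(2B+\bar B+\cO(\eps)\big)(\eps\xi).
\]
Inserting this into the formula gives $B=e^{-|\cdot|}*\big(\sech^2\cdot\,(2B+\bar B)\big)+\cO(\eps)$.

By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a decaying function $B_1+iB_2$ with supremum norm $1$ and
\[
B_1''=B_1-6\sech^2X\,B_1,\qquad B_2''=B_2-2\sech^2X\,B_2 .
\]
The decaying solutions of these equations are the multiples of $\sech'X$ and of $\sech X$, respectively. But $v\in\cX$ means that $B_1$ is even and $B_2$ is odd. Hence both vanish, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

By the analytic Fredholm theorem, an analytic family of Fredholm operators of index zero on an interval is either nowhere invertible or invertible outside a discrete set. Lemmas~\ref{lem:fred} and~\ref{lem:inj} thus show that $\cA_\eps$ is invertible except on a set which is discrete in $(0,\infty)$ and does not accumulate at $0$. Let $\mathcal E$ be its image under $\eps\mapsto c(\eps)$.

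Let $I$ be as in the theorem, and let $\cX_\mu=\{v:\cosh(\mu\xi)v\in\cX\}$. The operator $\cA_\eps-c$ is an integral operator whose kernel is bounded and supported in $|\xi-t|\le1$. So conjugation by $\cosh(\mu\xi)$ changes $\cA_\eps$ by $\cO(\mu)$ in norm, uniformly for $c\in I$. For small $\mu>0$ it follows that $\cA_\eps$ is invertible on $\cX_\mu$ for all $c\in I$, and that $c\mapsto v_c$ is smooth with values in $\cX_\mu$.

The map $\mathcal F$ is smooth from a neighborhood of $\{(v_c,c,0):c\in I\}$ in $\cX_\mu\times\R^2$ to $\cX_\mu$. The implicit function theorem and the compactness of $I$ give a smooth family of zeros $v_{c,\lambda}$ with $\|v_{c,\lambda}-v_c\|_{\cX_\mu}\le C|\lambda|$. Then $\m_{c,\lambda}=e_3+v_{c,\lambda}$ is the required profile.\qed

\section{Further solitons}\label{sec:open}

The statements in this section are not proved.

\subsection{Non-precessing solitons}

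The set $\mathcal E$ enters only through the analytic Fredholm theorem. A complete description of the linearized Ishimori flow by inverse scattering should remove it.

\begin{conjecture}
The operator $\cA_\eps$ is invertible for all $\eps>0$, so Theorem~\ref{thm:large} holds with $\mathcal E=\emptyset$.
\end{conjecture}

\subsection{Precessing solitons}

Theorem~\ref{thm:all} does not decide between one and two humps. For the Ishimori chain the solitons~\eqref{ish} have a single hump for all parameters. For the Heisenberg chain we expect $\delta$ to be exponentially small in $\eps$ but nonzero, as for the third-order NLS equation~\cite{CA}.

\begin{conjecture}
For~\eqref{heis} and all speeds in $(c_\flat,2)$ outside a discrete set, the solitons of Theorem~\ref{thm:all} have two humps when $j$ is large.
\end{conjecture}

For $0<c<c_\flat$ a tangent line meets the curve $\omega(k)$ in at least three further points. The corresponding tails would have to vanish simultaneously, while only the two parameters $c$ and $\Omega$ are available. We therefore expect small slow solitons of~\eqref{heis} to be long-lived but not exact.

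\begin{thebibliography}{99}
\bibitem{CA} D.~C. Calvo and T.~R. Akylas. On the formation of bound states by interacting nonlocal solitary waves. \emph{Physica D} 101 (1997), 270.
\bibitem{DGVW} J. De Nardis, S. Gopalakrishnan, R. Vasseur and B. Ware. Stability of superdiffusion in nearly integrable spin chains. \emph{Phys. Rev. Lett.} 127 (2021), 057201.
\bibitem{FS} G. Faye and A. Scheel. Center manifolds without a phase space. \emph{Trans. Amer. Math. Soc.} 370 (2018), 5843.
\bibitem{HRS} B. Hilder, B. de Rijk and G. Schneider. Moving modulating pulse and front solutions of permanent form in a FPU model with nearest and next-to-nearest neighbor interaction. arXiv:2103.14551.
\bibitem{Io} G. Iooss. Travelling waves in the Fermi--Pasta--Ulam lattice. \emph{Nonlinearity} 13 (2000), 849.
\bibitem{IK} G. Iooss and K. Kirchg\"assner. Travelling waves in a chain of coupled nonlinear oscillators. \emph{Comm. Math. Phys.} 211 (2000), 439.
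\bibitem{IP} G. Iooss and M.-C. P\'erou\`eme. Perturbed homoclinic solutions in reversible 1:1 resonance vector fields. \emph{J. Differential Equations} 102 (1993), 62.
\bibitem{Is} Y. Ishimori. An integrable classical spin chain. \emph{J. Phys. Soc. Japan} 51 (1982), 3417.
\bibitem{KLST} M. Klauder, E.~W. Laedke, K.~H. Spatschek and S.~K. Turitsyn. Pulse propagation in optical fibers near the zero dispersion point. \emph{Phys. Rev. E} 47 (1993), R3844.
\bibitem{La} M. Lakshmanan. Continuum spin system as an exactly solvable dynamical system. \emph{Phys. Lett. A} 61 (1977), 53.
\bibitem{MGV} C. McCarthy, S. Gopalakrishnan and R. Vasseur. Slow crossover from superdiffusion to diffusion in isotropic spin chains. arXiv:2402.18661.
\bibitem{MBHM} A.~J. McRoberts, T. Bilitewski, M. Haque and R. Moessner. Long-lived solitons and their signatures in the classical Heisenberg chain. \emph{Phys. Rev. E} 106 (2022), L062202; arXiv:2207.08866.
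\bibitem{MM} A.~J. McRoberts and R. Moessner. Parametrically long lifetime of superdiffusion in non-integrable spin chains. arXiv:2402.18662.
\bibitem{MHO} A. Mielke, P. Holmes and O. O'Reilly. Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center. \emph{J. Dynam. Differential Equations} 4 (1992), 95.
\bibitem{PR} D.~E. Pelinovsky and V.~M. Rothos. Bifurcations of travelling wave solutions in the discrete NLS equations. \emph{Physica D} 202 (2005), 16.
\bibitem{RDSK} D. Roy, A. Dhar, H. Spohn and M. Kulkarni. Robustness of Kardar--Parisi--Zhang scaling in a classical integrable spin chain with broken integrability. \emph{Phys. Rev. B} 107 (2023), L100413.
\bibitem{SSL} H.-J. Schmidt, C. Schr\"oder and M. Luban. Modulated spin waves and robust quasi-solitons in classical Heisenberg rings. \emph{J. Phys.: Condens. Matter} 23 (2011), 386003; arXiv:0801.4262.
\bibitem{Ta} L.~A. Takhtajan. Integration of the continuous Heisenberg spin chain through the inverse scattering method. \emph{Phys. Lett. A} 64 (1977), 235.
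\bibitem{YA} J. Yang and T.~R. Akylas. Continuous families of embedded solitons in the third-order nonlinear Schr\"odinger equation. \emph{Stud. Appl. Math.} 111 (2003), 359.
\end{thebibliography}

\end{document}
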